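\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\title{A short proof of the PBW theorem for the $q$-analogue of the
degree zero part of a rational Cherednik algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
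\maketitle

\begin{abstract}
Feigin and Vrabec found a PBW basis and defining relations for a subalgebra
$\bH^{\fgl_n}$ of the double affine Hecke algebra of type $GL_n$, and showed
that it is a flat deformation of the crossed product of the symmetric group
with the $q$-oscillator image of $U_q(\fgl_n)$. We give a short proof of this
theorem. The difficult relations all turn out to be instances of the Bernstein
relation for the affine generator $T_0$, and only those involving $Y_1$ and
$Y_n$ are needed. The proof applies without change when the Laurent polynomial
defining the $q$-Dunkl elements is replaced by any non-zero one. We also
recover the centre and the double centraliser property.
\end{abstract}

\section{Introduction}

The rational Cherednik algebra of the symmetric group $\fS_n$ is generated by
$\fS_n$, the coordinates $X_i$ and the Dunkl operators $\nabla_i$ \cite{EG}.
The group and the products $X_i\nabla_j$ generate its degree zero part. Feigin
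and Hakobyan gave a presentation and a Poincar\'e--Birkhoff--Witt (PBW) basis
for this subalgebra \cite{FH}, and their result was extended to complex
reflection groups in \cite{BFH}.

A $q$-analogue $\bH^{\fgl_n}$ was introduced by Feigin and Vrabec \cite{FV}.
It lies in the double affine Hecke algebra (DAHA) of type $GL_n$, and is
generated by the affine Hecke algebra $\cH=\langle T_k,Y_i^{\pm1}\rangle$ and
the products $e_{jk}=X_jD_k$, where the $D_k$ are $q$-Dunkl elements. Their main
result \cite[Theorem~4.14]{FV} gives a PBW basis and a presentation of
$\bH^{\fgl_n}$, and identifies its specialisation at $\tau=1$. Most of the
proof is spent on moving $Y_i^{\pm1}$ past $e_{jk}$. It first establishes the
relations of $D_k$ with all $X_j$ and $Y_i$. It then derives three families of
relations between $Y_i$ and $e_{jk}$ by separate calculations for the possible
orders of the indices. Finally, it uses two further lemmas to run an iterative
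rewriting procedure \cite[Sections~4.3 and~4.4]{FV}.

In this paper, we replace these steps by two observations. The first is that
\[
   e_{jk}=g_{jk}\,T_0^{\pm1}f(Y_n)\,g_{kj}^{-1},
   \qquad f(z)=\frac{z-z^{-1}}{q-q^{-1}},
\]
where $T_0$ is an affine Hecke generator and $g_{jk}$ is an explicit braid. The
commutators $[D_k,X_j]$ for $j\ne k$ and the three families of relations are
then obtained by substituting four Laurent polynomials into the Bernstein
relation for $T_0$. The second is that $\cH$ is generated by the $T_k$, $Y_1$
and $Y_n^{-1}$, and that the relations move each of these past $e_{jk}$ in a
single step. This removes the rewriting procedure and shows that the relations
with $Y_2,\dots,Y_{n-1}$ are redundant. The form of $f$ plays no role, so we
allow any non-zero Laurent polynomial. The resulting algebras are those asked
about in \cite[Remark~6.4]{FV}.

Relations to earlier work are as follows. The rotation element $\sigma$ and the
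generator $T_0$ used below are standard in DAHA theory \cite{Cherednik}, and
rotation elements underlie the cyclotomic DAHA of Braverman, Etingof and
Finkelberg \cite{BEF}. In the rational case, Webster writes coordinates and
Dunkl operators as rotations multiplied on both sides by cycles, and reduces
their commutators to one relation \cite[Section~2]{Webster}. Our
Lemma~\ref{lem:g}(1) is a Hecke counterpart of that calculation. We keep the
parts of \cite{FV} that are already short: the commutativity of the $D_i$, the
relations with the $T_k$, the quadratic relations and their use for ordering
(which go back to \cite{FH}), and specialisation at $\tau=1$. All of these are
proved here. The only non-elementary input is the existence of the polynomial
representation of the DAHA.

Section~\ref{sec:osc} treats the undeformed algebra. Section~\ref{sec:main}
contains the relations and the main result, Theorem~\ref{thm:main}.
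Section~\ref{sec:centre} deduces the centre and the double centraliser property.

\section{The $q$-oscillator algebra}\label{sec:osc}

Fix $n\ge2$, a number $q\in\C^\times$ which is not a root of unity, and a
non-zero $f\in\C[z^{\pm1}]$. The case considered in \cite{FV} is
$f=f_0$, where $f_0(z)=(z-z^{-1})/(q-q^{-1})$.

Let $t_i$ be the operator on $\C[X_1^{\pm1},\dots,X_n^{\pm1}]$ which
substitutes $qX_i$ for $X_i$, and put $E_{jk}=X_jX_k^{-1}f(t_k)$. Let $\cA_f$ be
the algebra of operators generated by $\fS_n$, the $t_i^{\pm1}$ and the $E_{jk}$
with $j\ne k$. We use multi-index notation. The operators $wt^m$ define
distinct automorphisms of the field $\C(X_1,\dots,X_n)$, so by Dedekind's lemma
\begin{equation}\label{eq:indep}
   wX^\lambda t^m\quad(w\in\fS_n,\ \lambda,m\in\Z^n)
   \quad\text{are linearly independent.}
\end{equation}

We call a sequence $(i_1,j_1),\dots,(i_r,j_r)$ with $r\ge0$ \emph{ordered} if
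\[
   i_1\le\dots\le i_r,\qquad j_1\le\dots\le j_r,\qquad
   i_u\ne j_v\ \text{ for all }u,v.
\]

\begin{lemma}\label{lem:indep}
The operators $wE_{i_1j_1}\cdots E_{i_rj_r}t^m$, where $w\in\fS_n$, $m\in\Z^n$
and the sequence of indices is ordered, are linearly independent.
\end{lemma}
\begin{proof}
We have $E_{i_1j_1}\cdots E_{i_rj_r}=X^\lambda p(t)$, where
$X^\lambda=\prod_uX_{i_u}X_{j_u}^{-1}$ and $p$ is a product of non-zero factors
$f(q^st_j)$. An ordered sequence is determined by $\lambda$, since no
cancellation occurs in $X^\lambda$. Now use \eqref{eq:indep} and the fact that
Laurent polynomials form a domain.
\end{proof}

For $f=f_0$, the image $A$ of $U_q(\fgl_n)$ in the $q$-oscillator
representation \cite{Hayashi} is by definition generated by the $t_i^{\pm1}$,
$E_{k,k+1}$ and $E_{k+1,k}$. For distinct $i,j,k$ we have
\[
   E_{ij}E_{jk}-qE_{jk}E_{ij}
   =E_{ik}\big(f_0(qt_j)-qf_0(t_j)\big)=E_{ik}t_j^{-1}.
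\]
Hence $A$ contains every $E_{jk}$ with $j\neq k$ and is normalised by $\fS_n$.
By \eqref{eq:indep}, the algebra $\cA_{f_0}$ is therefore the crossed product
$\C\fS_n\ltimes A$.

\section{A subalgebra of the DAHA}\label{sec:main}

\subsection{DAHA of type $GL_n$}

Put $\C_\tau=\C[\tau^{\pm1}]$ and $\kappa=\tau-\tau^{-1}$. The DAHA $\bH_n$ is
the $\C_\tau$-algebra generated by $T_1,\dots,T_{n-1}$, commuting invertible
$Y_1,\dots,Y_n$ and commuting invertible $X_1,\dots,X_n$, with relations
\begin{gather}
   (T_k-\tau)(T_k+\tau^{-1})=0,\quad T_kT_{k+1}T_k=T_{k+1}T_kT_{k+1},\quad
   [T_k,T_l]=0\ \ (|k-l|>1),\label{eq:T}\\
   T_k^{-1}Y_kT_k^{-1}=Y_{k+1},\qquad [T_k,Y_i]=0\quad(i\ne k,k+1),\label{eq:Y}\\
   T_kX_kT_k=X_{k+1},\qquad [T_k,X_i]=0\quad(i\ne k,k+1),\label{eq:X}\\
   \tY X_i=qX_i\tY,\qquad X_1Y_2=Y_2T_1^2X_1,\label{eq:XY}
\end{gather}
where $\tY=Y_1\cdots Y_n$. In particular, $T_k-T_k^{-1}=\kappa$. The algebra
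$\bH_n$ acts $\C_\tau$-linearly on $\C_\tau[X_1^{\pm1},\dots,X_n^{\pm1}]$ in
such a way that $X_i$ acts by multiplication and, modulo $\tau-1$, the elements
$T_k$ and $Y_i$ act as $s_k=(k,k+1)$ and $t_i$ \cite[p.~101]{Cherednik}. This
is the polynomial representation.

Let $H$ and $P$ be the subalgebras generated by the $T_k$ and by the
$Y_i^{\pm1}$, respectively, and let $\cH$ be generated by both. The algebra $H$
is spanned by the standard elements $T_w$, $w\in\fS_n$. For a Laurent polynomial
$p$ in the $Y_i$, we have the Bernstein relation (see \cite{Lusztig})
\begin{equation}\label{eq:Bern}
   T_k^{\e}p-(s_kp)T_k^{\e}=\kappa\,y\,\frac{p-s_kp}{Y_k-Y_{k+1}},
   \qquad (\e,y)=(1,Y_k)\ \text{ or }\ (-1,Y_{k+1}).
\end{equation}
Indeed, it holds for $p=Y_i$ by \eqref{eq:Y}, and both sides obey the same
twisted Leibniz rule. It follows that $\cH=HP$, and that $T_k$ commutes with
every $s_k$-invariant $p$. Here and below, a product of subspaces means the
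span of the products of their elements.

Let us introduce the braids
\[
   a_j=T_j^{-1}T_{j+1}^{-1}\cdots T_{n-1}^{-1},\qquad
   b_j=T_{j-1}^{-1}\cdots T_2^{-1}T_1^{-1}\qquad(1\le j\le n),
\]
where $a_n=b_1=1$. Note that $a_j$ commutes with $Y_l$ for $l<j$, and $b_j$
commutes with $Y_l$ for $l>j$. The braid relations give the shift rules
\begin{equation}\label{eq:shift}
   a_jT_k=T_{k+1}a_j\quad(j\le k\le n-2),\qquad
   T_kb_j=b_jT_{k+1}\quad(1\le k\le j-2).
\end{equation}
Put
\[
   \sigma=a_1^{-1}X_1,\qquad T_0=\sigma T_1\sigma^{-1},\qquad Y_0=q^{-1}Y_n.
\]

\begin{lemma}\label{lem:sigma}
We have $X_i=a_i\sigma b_i^{-1}$ and $\sigma Y_i\sigma^{-1}=Y_{i-1}$ for
$1\le i\le n$, and $\sigma T_k\sigma^{-1}=T_{k-1}$ for $1\le k\le n-1$.
\end{lemma}
\begin{proof}
The first formula follows from \eqref{eq:X}, and the last from \eqref{eq:X} and
\eqref{eq:shift}. By \eqref{eq:XY},
\[
   Y_1\sigma=a_2^{-1}Y_1T_1X_1=a_2^{-1}T_1Y_2T_1^2X_1=\sigma Y_2 .
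\]
The cases $i=3,\dots,n$ follow inductively from \eqref{eq:Y}. The case $i=1$
then follows from $\sigma\tY\sigma^{-1}=q^{-1}\tY$.
\end{proof}

\subsection{Subalgebra $\bH_f$}

Put $K_i=T_i\cdots T_{n-1}T_{n-1}\cdots T_i$ and
$J_i=T_{i-1}\cdots T_1T_1\cdots T_{i-1}$, so that $K_n=J_1=1$. By \eqref{eq:Y},
\[
   U_i:=a_iY_na_i^{-1}=K_i^{-1}Y_i,\qquad V_i:=b_iY_1b_i^{-1}=Y_iJ_i .
\]
Lemma~\ref{lem:sigma} gives $U_iX_i=qX_iV_i$. Define
\begin{equation}\label{eq:D}
   D_i=X_i^{-1}f(U_i)=f(qV_i)X_i^{-1},\qquad e_{jk}=X_jD_k .
\end{equation}
Then $e_{ii}=f(U_i)\in\cH$. Let $\bH_f\subset\bH_n$ be the subalgebra generated
by $\cH$ and the $e_{jk}$ with $j\ne k$. The algebra $\bH^{\fgl_n}$ of \cite{FV}
is $\bH_{f_0}$, with the same generators.

\begin{lemma}\label{lem:D}
We have $T_kD_{k+1}T_k=D_k$ and $[T_k,D_i]=0$ for $i\ne k,k+1$. The elements
$D_i$ commute with each other.
\end{lemma}
\begin{proof}
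We have $U_k=T_k^{-1}U_{k+1}T_k$, and $T_k$ commutes with $U_i$ for
$i\ne k,k+1$ (use \eqref{eq:shift} if $i<k$). Together with \eqref{eq:X}, this
gives the first sentence.

Write $T=T_{n-1}$. As $TX_n^{-1}=b_{n-1}\sigma^{-1}$, we have
$Y_nTX_n^{-1}=TX_n^{-1}Y_{n-1}$. Hence
\[
   D_{n-1}D_n=TX_n^{-1}f(Y_n)TX_n^{-1}f(Y_n)
   =X_{n-1}^{-1}X_n^{-1}f(Y_{n-1})f(Y_n),
\]
which commutes with $T$. So $D_nD_{n-1}=T^{-1}(D_{n-1}D_n)T=D_{n-1}D_n$. For
$i<n$, we obtain $D_i$ from $D_{n-1}$ by multiplying by generators $T_k$ that
commute with $D_n$, whence $[D_i,D_n]=0$. For $i<j$, we obtain $D_j$ from $D_n$
by multiplying by generators that commute with $D_i$, whence $[D_i,D_j]=0$.
\end{proof}

\subsection{Properties of $X_jX_k^{-1}$}

We write $[i>j]$ for $1$ if $i>j$ and for $0$ otherwise. For $j\ne k$, put
\begin{equation}\label{eq:g}
   g_{jk}=a_j\,b_{k-[k>j]}=b_k\,a_{j+[k>j]},\qquad
   \gamma_{jk}(p)=g_{jk}\,p\,g_{jk}^{-1}.
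\end{equation}
The two expressions for $g_{jk}$ agree. For $j>k$ the factors commute, while for
$j<k$ the rule \eqref{eq:shift} and $a_jb_j=b_{j+1}a_{j+1}$ give
\[
   a_jb_{k-1}=a_j(T_{k-2}^{-1}\cdots T_j^{-1})b_j
   =(T_{k-1}^{-1}\cdots T_{j+1}^{-1})a_jb_j=b_ka_{j+1}.
\]
We also put $R_{ij}=Q_{ij}=1$ for $i<j$, and for $i>j$
\[
   R_{ij}=T_{i-1}\cdots T_{j+1}T_j^2T_{j+1}^{-1}\cdots T_{i-1}^{-1},\qquad
   Q_{ij}=T_{i-1}^{-1}\cdots T_{j+1}^{-1}T_j^2T_{j+1}\cdots T_{i-1}.
\]

\begin{lemma}\label{lem:g}
Let $j\ne k$, and let $\e=\pm1$ be the sign of $j-k$. Then
\begin{enumerate}
\item[(1)] $X_jX_k^{-1}=g_{jk}T_0^{\e}g_{kj}^{-1}$;
\item[(2)] $\gamma_{jk}(Y_n)=U_j$ and $\gamma_{jk}(Y_1)=V_k$;
\item[(3)] if $i\ne j,k$ and $l=i+1-[i>j]-[i>k]$, then
$\gamma_{jk}(Y_l)=Q_{ki}^{-1}Y_iR_{ij}$.
\end{enumerate}
\end{lemma}
Note that $l$ is symmetric in $j$ and $k$, and that $2\le l\le n-1$.
\begin{proof}
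(1) Let $j>k$. By \eqref{eq:shift},
$b_j^{-1}b_k=(T_k^{-1}\cdots T_2^{-1})T_1(T_2\cdots T_{j-1})$. Hence
Lemma~\ref{lem:sigma} gives
\[
   X_jX_k^{-1}=a_j\,\sigma b_j^{-1}b_k\sigma^{-1}a_k^{-1}
   =a_jb_k\,T_0\,b_{j-1}^{-1}a_k^{-1}=g_{jk}T_0g_{kj}^{-1}.
\]
Taking inverses gives the case $j<k$.

(2) In the first expression in \eqref{eq:g} the right factor commutes with
$Y_n$, and in the second it commutes with $Y_1$.

(3) We use the formulae
\begin{equation}\label{eq:ab}
   a_jY_{i-[i>j]}a_j^{-1}=Y_iR_{ij},\qquad
   b_kY_{i+[k>i]}b_k^{-1}=Q_{ki}^{-1}Y_i .
\end{equation}
The first is trivial for $i<j$, and for $i=j+1$ it reads
$T_j^{-1}Y_jT_j=Y_{j+1}T_j^2$. When $i>j$ increases by one, each side gets
multiplied on the left and on the right by $T_i^{-1}$, by \eqref{eq:Y} and
\eqref{eq:shift}. The second is trivial for $i>k$. For $i<k$ it follows from
$b_{i+1}Y_{i+1}b_{i+1}^{-1}=T_i^{-2}Y_i$ on conjugating by
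$T_{k-1}^{-1}\cdots T_{i+1}^{-1}$.

If $i>k$, then $Q_{ki}=1$ and $l=i-[i>j]>k-[k>j]$. Thus $Y_l$ commutes with
$b_{k-[k>j]}$, and the first formula in \eqref{eq:ab} gives the claim. If $i<j$,
then $R_{ij}=1$ and $l=i+[k>i]<j+[k>j]$. Thus $Y_l$ commutes with
$a_{j+[k>j]}$, and the second formula gives the claim. Otherwise $j<i<k$ and
$l=i$, and \eqref{eq:ab} and \eqref{eq:shift} give
\[
   \gamma_{jk}(Y_i)=a_j\,Q_{k-1,i-1}^{-1}Y_{i-1}\,a_j^{-1}=Q_{ki}^{-1}Y_iR_{ij}.
   \qedhere
\]
\end{proof}

Regard a Laurent polynomial $p$ in the $Y_i$ as one in $Y_0,\dots,Y_{n-1}$, let
$s_0$ exchange $Y_0$ and $Y_1$, and put $\partial p=(p-s_0p)/(Y_0-Y_1)$. Put
$y_{jk}=Y_0$ if $j>k$, and $y_{jk}=Y_1$ if $j<k$. Conjugation by $\sigma$ shows
that \eqref{eq:Bern} also holds for $T_0$. Multiplying that relation by $g_{jk}$
on the left and by $g_{kj}^{-1}$ on the right, we obtain the key identity
\begin{equation}\label{eq:key}
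   X_jX_k^{-1}\,\gamma_{kj}(p)-\gamma_{jk}(s_0p)\,X_jX_k^{-1}
   =\kappa\,g_{jk}\,y_{jk}\,(\partial p)\,g_{kj}^{-1}.
\end{equation}

\subsection{A presentation of $\bH_f$ and a basis}

Put $S_{kj}=[D_k,X_j]$. By \eqref{eq:D}, and by \eqref{eq:key} with $p=f(Y_n)$
and $s_0p=f(qY_1)$,
\begin{equation}\label{eq:S}
   S_{jj}=f(qV_j)-f(U_j),\qquad
   S_{kj}=-\kappa\,g_{jk}\,y_{jk}\,\partial\big(f(Y_n)\big)\,g_{kj}^{-1}
   \quad(j\ne k).
\end{equation}
In the relations below, $S_{kj}$ and $e_{ii}=f(U_i)$ stand for these explicit
elements of $\cH$.

\begin{proposition}\label{prop:ee}
For $i\ne j$ and $k\ne l$, we have
\[
   e_{ij}e_{kl}-e_{il}e_{kj}=e_{il}S_{jk}-e_{ij}S_{lk},\qquad
   e_{ij}e_{kl}-e_{kj}e_{il}=S_{jk}e_{il}-S_{ji}e_{kl}.
\]
\end{proposition}
\begin{proof}
The element $e_{ij}(e_{kl}+S_{lk})=X_iD_jD_lX_k$ is symmetric in $j$ and $l$.
The element $(e_{ij}+S_{ji})e_{kl}=D_jX_iX_kD_l$ is symmetric in $i$ and $k$.
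\end{proof}

\begin{proposition}\label{prop:Te}
For $1\le i\le n-1$ and $j,k\notin\{i,i+1\}$ with $j\neq k$, we have
\begin{gather*}
   T_ie_{i,i+1}T_i=e_{i+1,i}-\kappa T_ie_{ii},\\
   T_ie_{ij}T_i=e_{i+1,j},\qquad T_ie_{j,i+1}T_i=e_{ji},\qquad
   T_ie_{jk}=e_{jk}T_i,
\end{gather*}
each relation being imposed for all values of the indices that occur in it.
\end{proposition}
\begin{proof}
Use \eqref{eq:X} and Lemma~\ref{lem:D}. For the first relation, note that
$D_{i+1}T_i=(T_i-\kappa)D_i$.
\end{proof}

\begin{proposition}\label{prop:Ye}
Let $j\ne k$, and put $G_{jk}=g_{jk}y_{jk}f(Y_n)g_{kj}^{-1}\in\cH$. Then
\begin{align}
   K_j^{-1}Y_j\,e_{jk}&=q\,e_{jk}Y_jJ_j+q\kappa G_{jk},\label{eq:Y1}\\
   Y_kJ_k\,e_{jk}&=q^{-1}e_{jk}K_k^{-1}Y_k-\kappa G_{jk},\label{eq:Y2}\\
   Q_{ki}^{-1}Y_iR_{ij}\,e_{jk}&=e_{jk}\,Q_{ji}^{-1}Y_iR_{ik}
   \qquad(i\ne j,k).\label{eq:Y3}
\end{align}
\end{proposition}
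\begin{proof}
Multiply \eqref{eq:key} on the right by $f(U_k)=\gamma_{kj}(f(Y_n))$, which
commutes with $\gamma_{kj}(p)$. This gives
\[
   e_{jk}\,\gamma_{kj}(p)-\gamma_{jk}(s_0p)\,e_{jk}
   =\kappa\,g_{jk}\,y_{jk}\,(\partial p)f(Y_n)\,g_{kj}^{-1}.
\]
Take $p=Y_1$, $Y_0$ and $Y_l$, for which $\partial p=-1$, $1$ and $0$,
respectively, and apply Lemma~\ref{lem:g}(2),~(3).
\end{proof}

For each generator $e_{jk}$ and each $i\in\{1,\dots,n\}$, exactly one of
\eqref{eq:Y1}--\eqref{eq:Y3} has $Y_i$ on its left-hand side. We say that this
relation has \emph{index} $i$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] The algebra $\bH_f$ is a free $\C_\tau$-module with basis
\begin{equation}\label{eq:basis}
   T_w\,e_{i_1j_1}\cdots e_{i_rj_r}\,Y^m,
\end{equation}
where $w\in\fS_n$, $m\in\Z^n$ and the sequence $(i_1,j_1),\dots,(i_r,j_r)$ is
ordered.
\item[(2)] It is presented by the generators $T_k$, $Y_i^{\pm1}$, $e_{jk}$
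$(j\ne k)$, the Laurent relations for the $Y_i^{\pm1}$, relations \eqref{eq:T}
and \eqref{eq:Y}, and the relations in
Propositions~\ref{prop:ee}--\ref{prop:Ye}. In Proposition~\ref{prop:Ye}, the
relations of index $1$ and $n$ suffice.
\item[(3)] We have $\bH_f/(\tau-1)\bH_f\cong\cA_f$. In particular,
$\bH^{\fgl_n}$ is a flat deformation of $\C\fS_n\ltimes A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be the algebra given by the shorter presentation in (2). We have
constructed a surjection $B\to\bH_f$. We first show that the monomials
\eqref{eq:basis} span $B$. While doing so, we let $H$, $P$ and $\cH=HP$ denote
the corresponding subalgebras of $B$, and we let $\cE\subset B$ be the span of
the $e_{jk}$ with $j\ne k$.

Fix $i$. By Proposition~\ref{prop:Te}, the generators $e_{jk}$ either commute
with $T_i$ or fall into pairs $e,e'$ with $T_ieT_i\equiv e'$ modulo $\cH$. For
such a pair, $T_ie\equiv e'T_i^{-1}$ and $eT_i\equiv T_i^{-1}e'$. As
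$T_i-T_i^{-1}=\kappa$, we conclude that
\begin{equation}\label{eq:HE}
   H\cE+\cH=\cE H+\cH .
\end{equation}
In particular, $M=\cE\cH+\cH$ satisfies $HM\subset M$.

The relation of index $i$ for $e=e_{jk}$ has the form $hY_ih'e=eu+v$, where
$h,h'$ are units of $H$, $u$ is a unit of $\cH$, and $v\in\cH$. For $i=1$ we
have $h'=1$, since $J_1=R_{1j}=1$. For $i=n$ we have $h=1$, since
$K_n=Q_{kn}=1$. These two relations therefore give, respectively,
\[
   Y_1e=h^{-1}(eu+v)\in M,\qquad Y_n^{-1}e=(h'e-Y_n^{-1}v)u^{-1}\in M .
\]
By \eqref{eq:Y}, the algebra $\cH$ is generated by $H$, $Y_1$ and $Y_n^{-1}$.
Hence $\cH M\subset M$, and so
\begin{equation}\label{eq:cHE}
   \cH\cE\subset\cE\cH+\cH .
\end{equation}

Let $F_r\subset B$ be the span of the words containing at most $r$ generators
$e_{jk}$, with $F_{-1}=0$. Applying \eqref{eq:cHE} and then \eqref{eq:HE}, each
$r$ times, we get
\[
   F_r=\cE^rHP+F_{r-1}=H\cE^rP+F_{r-1}.
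\]
By Proposition~\ref{prop:ee}, a product of $r$ generators $e_{jk}$ is unchanged
modulo $F_{r-1}$ when the first indices, or the second indices, of two
neighbouring factors are exchanged. If some first index equals some second
index, such exchanges produce a factor $e_{ii}\in\cH$, and the product lies in
$F_{r-1}$. Otherwise they make the sequence of indices ordered. By induction on
$r$, the monomials \eqref{eq:basis} span $B$.

The polynomial representation modulo $\tau-1$ gives a surjection
$\bH_f\to\cA_f$ with $\tau\mapsto1$, $T_w\mapsto w$, $Y_i\mapsto t_i$ and
$e_{jk}\mapsto E_{jk}$. It takes the monomials \eqref{eq:basis} to the
independent operators of Lemma~\ref{lem:indep}. Suppose that the monomials
satisfy a non-trivial linear relation in $\bH_f$. The polynomial representation
is a free $\C_\tau$-module, so after dividing the coefficients by their highest
common power of $\tau-1$ we still have a combination acting as zero. Setting
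$\tau=1$ now contradicts Lemma~\ref{lem:indep}.

Thus $B\to\bH_f$ takes a spanning set to an independent set, which proves (1)
and shows that $B\cong\bH_f$. The omitted relations hold in $\bH_f$, so (2)
follows. Finally, the surjection $\bH_f/(\tau-1)\bH_f\to\cA_f$ takes a basis to
an independent set, which proves (3).
\end{proof}

\begin{remark}
Let us check that for $f=f_0$ this is exactly \cite[Theorem~4.14]{FV}. The basis
there is \eqref{eq:basis} with equal factors collected into powers.
Propositions~\ref{prop:ee} and~\ref{prop:Te} are
\cite[Propositions~4.9 and~4.10]{FV}. Put $c=\kappa/(q-q^{-1})$. Since
$\kappa\,\partial(f_0(Y_n))=c\,(q+Y_1^{-1}Y_n^{-1})$, formula \eqref{eq:S} gives
the values of $S_{kj}$ listed in \cite[Lemma~4.8(4)]{FV}.

Our $R_{ij}$ and $Q_{ij}$ are denoted $\mathcal R^+_{ij}$ and
$(\mathcal R^{-1})^+_{ij}$ in \cite{FV}. Multiplication by units of $\cH$ turns
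\eqref{eq:Y1}--\eqref{eq:Y3} into the relations of
\cite[Proposition~4.11]{FV}, namely
\begin{gather*}
   Y_je_{jk}J_j^{-1}Y_j^{-1}=qK_je_{jk}+cC_1,\qquad
   Y_kJ_ke_{jk}Y_k^{-1}=q^{-1}e_{jk}K_k^{-1}-cC_2,\\
   Y_iR_{ij}e_{jk}R_{ik}^{-1}Y_i^{-1}=Q_{ki}e_{jk}Q_{ji}^{-1}.
\end{gather*}
With $\phi=Y_n-Y_n^{-1}$, Lemma~\ref{lem:g}(2) shows that our constant terms are
\[
   C_1=qK_jg_{jk}\,y_{jk}Y_1^{-1}\phi\,g_{kj}^{-1},\qquad
   C_2=g_{jk}\,y_{jk}Y_n^{-1}\phi\,g_{kj}^{-1}K_k^{-1}.
\]
Put $\bar a_j=K_ja_j=T_j\cdots T_{n-1}$ and $\bar b=T_{n-2}\cdots T_1$. The
expressions in \cite{FV} are
\begin{align*}
   j<k:\quad&C_1=q\,\bar a_jb_{k-1}b_j^{-1}\phi\,a_k^{-1},&
   &C_2=\bar a_ka_jY_{n-1}Y_n^{-1}\phi\,\bar b\,b_j^{-1}\bar a_k^{-1},\\
   j>k:\quad&C_1=\bar a_jb_k\bar b^{-1}Y_{n-1}^{-1}Y_n\phi\,a_k^{-1}\bar a_j^{-1},&
   &C_2=q^{-1}a_j\phi\,b_kb_{j-1}^{-1}\bar a_k^{-1}.
\end{align*}
Since $Y_n$ commutes with $T_1,\dots,T_{n-2}$, the two shorter expressions agree
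with ours by \eqref{eq:g}. For the other two, use also
$Y_{n-1}\bar b=b_{n-1}Y_1$ and the identity $\bar a_ka_jb_{n-1}=g_{jk}$ for
$j<k$, which follows from \eqref{eq:shift}. All these comparisons use only the
relations of $\cH$, so the two presentations coincide.
\end{remark}

\section{The centre and centralisers}\label{sec:centre}

Let $\fA\subset\bH_n$ be generated by $\cH$, the $X_i$ and the $D_i$. For
$f=f_0$, the next statement is \cite[Theorems~5.3 and~5.10]{FV}. The argument
for the centre is the specialisation argument of \cite{FV}, while the one for
centralisers avoids constructing a basis of $\fA$.

\begin{theorem}
The centre of $\bH_f$ is $\C_\tau[\tY^{\pm1}]$. The centraliser of $\tY$ in
$\fA$ is $\bH_f$, and the centraliser of $\bH_f$ in $\fA$ is
$\C_\tau[\tY^{\pm1}]$.
\end{theorem}
\begin{proof}
The element $\tY$ commutes with $\cH$, and conjugation by it multiplies $X_i$
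by $q$ and $D_i$ by $q^{-1}$. Hence it is central in $\bH_f$.

By \eqref{eq:indep}, an element of $\cA_f$ commuting with all $t_i$ is a Laurent
polynomial in the $t_i$. If it also commutes with all $E_{jk}$, then it is a
Laurent polynomial in $t_1\cdots t_n$. Now take a central element of $\bH_f$ and
subtract its components along the basis vectors $\tY^s$, $s\in\Z$. If the
remainder is non-zero, divide it by the highest possible power of $\tau-1$. Its
image in $\cA_f$ is then a non-zero central element with no components along
the $(t_1\cdots t_n)^s$, which is impossible. This determines the centre.

Put $\delta=\sigma^{-1}f(Y_n)$, so that $D_i=b_i\delta a_i^{-1}$. Let $\cH'$
(respectively, $\cH''$) be generated by $P$ and all $T_k$ except $T_{n-1}$
(respectively, $T_1$). Lemma~\ref{lem:sigma} gives
$\cH'\sigma\subset\sigma\cH$ and $\cH''\delta\subset\delta\cH$. The $a_i$ and
$b_i$ lift the shortest coset representatives for the two corresponding copies
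of $\fS_{n-1}$ in $\fS_n$, so $\cH=\sum_ia_i\cH'=\sum_ib_i\cH''$. Therefore
\[
   N_+:=\cH\sigma\cH=\sum_iX_i\cH,\qquad N_-:=\cH\delta\cH=\sum_iD_i\cH .
\]
Together with \eqref{eq:S}, this gives
\[
   N_+N_-+\cH=N_-N_++\cH=\sum_{j,k}e_{jk}\cH+\cH\subset\bH_f .
\]
The algebra $\fA$ is the sum of $\cH$ and the products of copies of $N_+$ and
$N_-$. On a product with $r$ factors $N_+$ and $s$ factors $N_-$, conjugation by
$\tY$ acts as $q^{r-s}$. So the centraliser of $\tY$ is the sum of $\cH$ and the
products with $r=s$. By the last display, such a product can be rearranged to
$(N_+N_-)^r$ modulo shorter ones of the same kind, so it lies in $\bH_f$ by
induction. Finally, an element of $\fA$ centralising $\bH_f$ commutes with
$\tY$, hence belongs to $\bH_f$ and to its centre.
\end{proof}

In \cite{FV} these results are stated over $\C(\tau)$. In that setting, the
description of the centre follows by clearing denominators, and the rest of the
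proof is unchanged.

\end{document}
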